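\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{\sc A short proof of Selivanova's classification of conservative
systems on $S^2$ with a cubic integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} Selivanova showed that a natural class of conservative systems
on $S^2$ with a cubic integral consists of a one-parameter family, a
two-parameter family and the case of Goryachev--Chaplygin. We give a short
self-contained proof. It includes the absence of integrals of lower degree and
the inequivalence of the systems, and it gives the critical value $1/\sqrt3$ of
the parameter.

\section{Introduction}

A {\it conservative system} on $S^2$ has a Hamiltonian $H=K+U$, where
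$K=\frac12\sum g^{ij}p_ip_j$ comes from a smooth metric and $U$ is a smooth
function on $S^2$. An {\it integral of degree $m$} is a smooth conserved
function on $T^*S^2$, independent of $H$, which is a polynomial of degree $m$
in momenta. Two Hamiltonians are {\it equivalent} if a diffeomorphism of $S^2$,
acting on momenta by its cotangent lift, takes $K_1$ to $\kappa_1K_2$ and $U_1$
to $\kappa_2U_2$ with nonzero constants $\kappa_1,\kappa_2$. Since $\kappa_1$
may be negative, we admit negative definite metrics. As in \cite{S2}, we
display a Hamiltonian as ``metric plus potential''.

Let $re^{i\varphi}$ be the coordinate on $S^2=\C\cup\{\infty\}$ and put
$y=\log r$. We study the Hamiltonians
\begin{equation}\label{formH}
\lambda(r^2)(r^2d\varphi^2+dr^2)+\rho(r^2)r\cos\varphi
=\Lambda(y)(d\varphi^2+dy^2)+u(y)\cos\varphi
\end{equation}
which have an integral
\begin{equation}\label{formF}
F=p_\varphi^3+\kappa p_\varphi K+A,
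\end{equation}
with $\kappa$ constant and $A$ of degree at most one in momenta. Smoothness at
the poles implies
\begin{equation}\label{decay}
|\Lambda|\asymp e^{-2|y|},\qquad u=O(e^{-|y|}),
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. The
classical example is the case of Goryachev--Chaplygin \cite{BKF}, given on the
sphere $x_1^2+x_2^2+x_3^2=1$ by
\begin{equation}\label{GC}
\frac{dx_1^2+dx_2^2+4dx_3^2}{4x_1^2+4x_2^2+x_3^2}-x_1 .
\end{equation}

Selivanova \cite[Theorem 4.3]{S2} classified these systems in terms of the
equation
\begin{equation}\label{ode}
\psi'\psi'''=\psi\psi''-2\psi''^2+\psi'^2+\psi^2
\end{equation}
with the initial data
\begin{equation}\label{init}
\psi(0)=0,\qquad \psi'(0)=1,\qquad \psi''(0)=\tau .
\end{equation}
Her parameter runs up to a constant $T$, the first positive value of $\tau$ for
which $\psi'$ has a zero; numerically $T\approx0.57735$ \cite{S1}. Her proof
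goes through a phase portrait, asymptotic expansions at a node, and a partial
differential equation for the Maupertuis metric. Quadratic integrals are
excluded by means of Kolokol'tsov's theory \cite{Kol}.

The closest later work is Valent's \cite{V}. He expressed the systems through a
cubic and a quartic polynomial, linked these to (\ref{ode}), and recognized the
case of Goryachev--Chaplygin at a double root of the cubic. The local solution
had been found earlier by Yehia; see \cite{Y1} and the exchange \cite{Y2,V2}.
Our polynomials $\Delta$, $G$, the formulas (\ref{first}) and the substitution
$q=3t^2-1$ are those of \cite{V} up to normalization. That paper treats more
potentials and more surfaces than we do. It assumes the dependence of $A$ on
$\varphi$, finds the global models by enumerating the configurations of roots,
and refers to Selivanova for the absence of integrals of lower degree.

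Our purpose is to prove the whole classification directly. Three observations
make the proof short.
\begin{itemize}
\item The function $\psi$ is a Fourier coefficient of $A$, so (\ref{ode}) can
be read off from $\dot F=0$.
\item At a maximum of $|\psi''-\psi|\psi'^2$ the solution has the data
(\ref{init}) up to scaling, and one inequality then gives $\tau\le1/\sqrt3$.
This replaces both the phase portrait and the enumeration of cases.
\item An additional quadratic integral would make $\Lambda$ meromorphic in $y$,
whereas $\Lambda$ has a branch point. The same branch point shows that the
systems are inequivalent.
\end{itemize}
We use only the basic theorems on ordinary differential equations and analytic
functions. Section 2 solves (\ref{ode}), Section 3 derives the conditions for
integrals of degree at most three, and Section 4 contains the main theorem.

\section{Global solutions}

To a function $\psi(y)$ we attach
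$$
w=\psi''-\psi,\qquad q=\psi'^2-\psi^2,\qquad v=w\psi'^2 .
$$
Equation (\ref{ode}) is the same as
\begin{equation}\label{odew}
\psi'w'+(2\psi''+\psi)w=0 .
\end{equation}
Along any smooth solution, $q'=2\psi'w$ and $v'=-\psi\psi'w=-\frac12\psi q'$.
Therefore
$$
(v\psi)'=\tfrac12qq',\qquad (v^2)'=-v\psi q' .
$$
Put $T=1/\sqrt3$ and define the polynomials
$$
\Delta(q)=\tau^2-T^2+\tfrac1{12}(q+1)^2(2-q),\qquad G(q)=\Delta_q^2+q\Delta .
$$
Then $\Delta(1)=\tau^2$, $\Delta_q=\frac14(1-q^2)$ and $G_q=\Delta$. Under
(\ref{init}) we have $q(0)=1$ and $v(0)=\tau$, so integration gives
\begin{equation}\label{cubic}
v\psi=-\Delta_q(q),\qquad v^2=\Delta(q),\qquad v^2\psi'^2=G(q);
\end{equation}
the last identity follows from the other two and $\psi'^2=q+\psi^2$. We have
not divided by anything, so (\ref{cubic}) holds on the whole interval of
existence. Where $v>0$ we have $q'=2v/\psi'$, and hence
\begin{equation}\label{first}
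q'=\pm\frac{2\Delta}{\sqrt G},\qquad \psi=-\frac{\Delta_q}{\sqrt\Delta},\qquad
\psi'=\pm\sqrt{\frac G\Delta},
\end{equation}
with the same sign in both places.

\begin{theo}\label{sol}
For $0<\tau\le T$ the problem (\ref{ode}), (\ref{init}) has exactly one smooth
solution $\psi=\psi_\tau$ on $\R$, and this solution is analytic. Moreover:

{\rm(a)} If $\tau<T$, then $\Delta$ has roots $e_1<-1<e_2<1<e_3$, the
derivative $\psi'$ is positive, and $q$ increases from $e_2$ to $e_3$.

{\rm(b)} If $\tau=T$, there is a diffeomorphism $t:\R\to(-1,1)$ such that
\begin{gather*}
t'=\frac{1-t^2}{\sqrt{4-3t^2}},\qquad q=3t^2-1,\qquad
v=\tfrac32t^2\sqrt{1-t^2},\\
\psi=\frac{3t^2-2}{2\sqrt{1-t^2}},\qquad
\psi'=\frac{t\sqrt{4-3t^2}}{2\sqrt{1-t^2}} .
\end{gather*}
Thus $\psi'$ has a single zero $y_0$, and $\psi(y_0)=q(y_0)=-1$.

{\rm(c)} Put $\sigma=e^{-|y|}$. At either end of $\R$ the functions $q$,
$v/\sigma$, $\sigma\psi'$ are analytic in $\sigma^2$ near $\sigma=0$, and the
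last two do not vanish at $\sigma=0$.

{\rm(d)} Every smooth solution of (\ref{ode}) on $\R$ with $w\not\equiv0$ and
$w=O(e^{-3|y|})$ has the form $c\,\psi_\tau(\pm y+y_1)$ with $c\ne0$ and
$0<\tau\le T$.
\end{theo}

In particular our $T$ is the constant of \cite{S2}.

\begin{proof}
Equation (\ref{ode}) is regular and analytic where $\psi'\ne0$. So near $y=0$
there is a unique solution; it is analytic and satisfies (\ref{first}) with the
plus sign.

(a) The roots are located by $\Delta(-1)<0<\Delta(1)$. On $[e_2,e_3]$ we have
$G>0$, since $G(e_2)=\Delta_q(e_2)^2>0$ and $G_q=\Delta\ge0$. Hence
$2\Delta/\sqrt G$ is analytic on this segment, positive inside and zero at the
ends. The solution of $q'=2\Delta/\sqrt G$, $q(0)=1$, therefore exists on $\R$
and increases from $e_2$ to $e_3$. The formula $\psi=-\Delta_q/\sqrt\Delta$
extends the local solution analytically to $\R$, and (\ref{ode}), (\ref{first})
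persist by analyticity. In particular $\psi'>0$ everywhere, which also gives
uniqueness.

(b) Now $G=\frac1{48}(q+1)^3(3-q)$. With $q=3t^2-1$ we get
$\Delta=\frac94t^4(1-t^2)$ and $G=\frac9{16}t^6(4-3t^2)$, and (\ref{first})
turns into the stated formulas, with $t(0)=\sqrt{2/3}$. The equation for $t$
defines an analytic diffeomorphism $\R\to(-1,1)$, so $\psi$ again extends
analytically to $\R$.

Any other smooth solution agrees with this one for $y\ge y_0$, and so has
$\psi'=0$, $\psi''=\frac12$, $w=\frac32$ at $y_0$. Just to the left of $y_0$ it
satisfies $\psi'<0<v$, hence (\ref{first}) with the minus sign, and $q>-1$.
There $-\sqrt{(q+1)/3}$ solves the equation for $t$ and tends to $0$ at $y_0$,
so it equals $t$. The two solutions thus agree near $y_0$, and then on
$(-\infty,y_0)$, where (\ref{ode}) is regular.

(c) At either end $q$ tends to a simple root $e$ of $\Delta$ (for $\tau=T$ it
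is $e=2$). Since $G(e)=\Delta_q(e)^2$, the first equation of (\ref{first})
gives
$$
d\log\sigma^2=\Bigl(\frac1{q-e}+\text{a function analytic at }e\Bigr)dq .
$$
So $\sigma^2$ is $q-e$ times a nonvanishing analytic function of $q$. Invert
this relation and use $v^2=\Delta$, $\psi'^2=G/\Delta$.

(d) The derivatives $\bigl(e^{\mp y}(\psi'\pm\psi)\bigr)'=e^{\mp y}w$ are
integrable over $\R$. Hence $\psi'=O(e^{|y|})$, and $v\to0$ at both ends. Also
$v\not\equiv0$: otherwise $\psi'=0$ and $w=-\psi$ on the open set $\{w\ne0\}$,
and (\ref{odew}) would give $w^2=0$ there.

Translate a maximum point of $|v|$ to $y=0$. At this point $\psi'w\ne0$ and
$v'=-\psi\psi'w=0$, so $\psi(0)=0$. Scaling $\psi$, and passing to $-\psi(-y)$
if necessary, we obtain (\ref{init}) with $\tau=v(0)>0$. Let $(y_-,0]$ be the
largest interval on which $v>0$. On it $\psi'>0$ and $q'>0$, so $q\le1$ and
$$
v^2=\Delta(q)\ge\tau^2-T^2 .
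$$
But $v\to0$ as $y\to y_-$, whether $y_-$ is finite or not. Hence $\tau\le T$.
\end{proof}

We call a function on $\R$ {\it meromorphic} if it is the restriction of a
meromorphic function on $\C$.

\begin{lem}\label{branch}
Let $\psi=\psi_\tau$ with $0<\tau\le T$. Let $N(q)$ be a nonzero polynomial of
degree at most one, equal to $q+1$ if $\tau=T$. Then neither $N/\psi'^2$ nor
$w$ is a meromorphic function of $y$.
\end{lem}

\begin{proof}
The quartic $G$ has a simple complex root $q_0$ at which $N\Delta\ne0$. For
$\tau=T$ take $q_0=3$. For $\tau<T$ we have $G=\Delta_q^2\ne0$ at the roots of
$G_q=\Delta$, so $G$ has four simple roots, and $N$ vanishes at no more than
one of them.

Near $q=1$ the two functions equal $N\Delta/G$ and $\Delta^{3/2}/G$, and
$y=\int_1^q\sqrt G\,dq/(2\Delta)$. If one of them were meromorphic in $y$, its
expression through $q$ would persist along a path from $1$ to $q_0$ that avoids
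the other roots of $G\Delta$. At the end of the path $y$ has a finite limit
$\hat y$, and $|y-\hat y|\asymp|q-q_0|^{3/2}$. The modulus of the function is
then $\asymp|q-q_0|^{-1}\asymp|y-\hat y|^{-2/3}$. This is impossible, since the
order of a pole is an integer.
\end{proof}

\section{Criteria for integrability}

In this section (\ref{formH}) is a conservative system on $S^2$. Write
$L=p_\varphi$ and $p=p_y$, so that $p^2=2\Lambda K-L^2$. The equations of
motion are
$$
\Lambda\dot\varphi=L,\qquad \Lambda\dot y=p,\qquad \dot L=u\sin\varphi,\qquad
\Lambda\dot p=\Lambda'K-\Lambda u'\cos\varphi .
$$
As $H$ is even in momenta, the even and odd parts of a conserved function are
conserved separately.

\begin{theo}\label{crit}
If there is an integral (\ref{formF}), then there are a smooth solution $\psi$
of (\ref{ode}) on $\R$ and constants $k,l$ such that
\begin{equation}\label{cond}
\Lambda u=-w,\qquad \Lambda\psi'^2=kq+l .
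\end{equation}
Conversely, if (\ref{cond}) holds for a solution whose critical points are
isolated, then
\begin{equation}\label{F}
F=L^3-6kLH+3(\psi\cos\varphi\,L-\psi'\sin\varphi\,p)
\end{equation}
is conserved away from the poles.
\end{theo}

\begin{proof}
The odd part of (\ref{formF}) can be written as
$F=L^3-6kLH+3(\alpha L-\beta p)$, where $k=-\kappa/6$ and $\alpha,\beta$ are
functions of $(\varphi,y)$. The coefficients of $Lp$, $L^2$, $K$ and $1$ in
$\dot F$ show that $F$ is conserved if and only if
\begin{gather}
\alpha_y=\beta_\varphi,\qquad \alpha_\varphi+\beta_y=-\Lambda u\sin\varphi,
\qquad 2\Lambda\beta_y+\Lambda'\beta=-2k\Lambda u\sin\varphi,\label{E1}\\
(\alpha-2ku\cos\varphi)\,u\sin\varphi+\beta u'\cos\varphi=0.\label{E2}
\end{gather}
Let $\alpha_n(y)$ be the Fourier coefficient of $\cos n\varphi$ in $\alpha$,
and $\beta_n(y)$ that of $\sin n\varphi$ in $\beta$. For $n=3$, (\ref{E1})
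gives $\beta_3'=3\alpha_3$, $\beta_3''=9\beta_3$ and $(\Lambda\beta_3^2)'=0$.
By (\ref{decay}), $\beta_3=O(e^{|y|})$, which forces $\beta_3=\alpha_3=0$.

Put $\psi=\alpha_1$. For $n=1$, (\ref{E1}) gives $\beta_1=\psi'$ and the first
two of the equations
\begin{equation}\label{S}
\Lambda u=-w,\qquad \psi'\Lambda'+2\psi''\Lambda=2kw,\qquad
\psi'u'+\psi u=2ku^2 .
\end{equation}
The third is the coefficient of $\sin2\varphi$ in (\ref{E2}), which involves
only $n=1$ and $n=3$. The first two equations imply
$$
\psi'w'+(2\psi''+\psi)w=-\Lambda\,(\psi'u'+\psi u-2ku^2),
$$
so in their presence the third is equivalent to (\ref{odew}). The second,
multiplied by $\psi'$, reads $(\Lambda\psi'^2)'=kq'$. This proves (\ref{cond}).

Conversely, if the zeros of $\psi'$ are isolated, the same identities lead from
(\ref{cond}) and (\ref{odew}) back to (\ref{S}). Then $\alpha=\psi\cos\varphi$,
$\beta=\psi'\sin\varphi$ satisfy (\ref{E1}) and (\ref{E2}).
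\end{proof}

The computation in the next proof goes back in substance to Koenigs \cite{Koe}.
Splitting integrals under the rotation is also the method of \cite{MS}, and the
last step follows Dullin and Matveev \cite{DM}.

\begin{prop}\label{low}
Suppose that $\Lambda$ is not meromorphic. Then every Killing field of the
metric is a constant multiple of $\partial_\varphi$. If also $u\not\equiv0$,
the system has no integral of degree one or two.
\end{prop}

\begin{proof}
Any quadratic form in momenta is $P=fK+gL^2+hLp$ with functions $f,g,h$ of
$(\varphi,y)$. Along the geodesic flow,
$$
\Lambda\dot P=f_y\,Kp+(f_\varphi+2\Lambda h_y+\Lambda'h)\,KL
+(g_\varphi-h_y)\,L^3+(g_y+h_\varphi)\,L^2p .
$$
Let $\dot P=0$. Then $h$ is harmonic, and $2\Lambda h_y+\Lambda'h$ does not
depend on $y$. So each Fourier coefficient $\eta(y)$ of $h$ satisfies
$\eta''=n^2\eta$ and $(\Lambda\eta^2)'=C\eta$ with constants $n,C$. Thus $\eta$
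and $\Lambda\eta^2$ extend to entire functions. Since $\Lambda$ is not
meromorphic, $\eta=0$. Hence $h=0$, and $f,g$ are constant.

A Killing field gives a linear form $X$ conserved by the geodesic flow. The
form $X^2=fK+gL^2$ is degenerate at every point, that is, $f(f+2g\Lambda)=0$.
As $\Lambda$ is not constant, $f=0$, and $X$ is a constant multiple of $L$.

Now let $u\not\equiv0$ and take a conserved polynomial of degree at most two.
The leading terms of its odd and even parts are conserved by the geodesic flow.
So the odd part is a multiple of $L$, and it vanishes because
$\dot L\not\equiv0$. The even part is $fH+gL^2+B(\varphi,y)$ with constant
$f,g$, and its conservation means that
$$
B_y=0,\qquad B_\varphi=-2g\Lambda u\sin\varphi .
$$
Thus $g\Lambda u$ is constant, and by (\ref{decay}) it is zero. So $g=0$, $B$
is constant, and the polynomial is a function of $H$.
\end{proof}

\section{The classification}

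For a solution $\psi$ of (\ref{ode}) and a constant $b$, set
\begin{align*}
H^\circ&=\frac{d\varphi^2+dy^2}{\psi'^2}-(\psi''-\psi)\psi'^2\cos\varphi,\\
H_b&=\frac{\psi'^2-\psi^2+b}{\psi'^2}\,(d\varphi^2+dy^2)
-\frac{(\psi''-\psi)\psi'^2}{\psi'^2-\psi^2+b}\cos\varphi .
\end{align*}

\begin{theo}[Selivanova \cite{S2}]\label{main}
A Hamiltonian (\ref{formH}) defines a conservative system on $S^2$ which has an
integral (\ref{formF}) and no integral of degree one or two if and only if it
is equivalent to one of the following.
\begin{enumerate}
\item $H^\circ$ with $\psi=\psi_\tau$, $0<\tau<T$.
\item $H_b$ with $\psi=\psi_\tau$, $0<\tau<T$, and
$$
b>b_*(\tau)=\sup_{\R}(\psi^2-\psi'^2)\quad\text{or}\quad
b<b^*(\tau)=\inf_{\R}(\psi^2-\psi'^2).
$$
Both bounds are finite: $b_*=-e_2$ and $b^*=-e_3$.
\item $H_b$ with $\psi=\psi_T$ and $b=\psi^2(y_0)=1$, where $\psi'(y_0)=0$.
This is the case of Goryachev--Chaplygin.
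\end{enumerate}
No two Hamiltonians of this list are equivalent.
\end{theo}

(In \cite{S2} the bounds are written as a maximum and a minimum; they are
attained at the poles.)

\begin{proof}
The values of $b_*$, $b^*$ and $\psi^2(y_0)$ come from Theorem
\ref{sol}(a),(b). The Hamiltonians $H^\circ$ and $H_b$ are given by
\begin{equation}\label{N}
\Lambda=N/\psi'^2,\qquad u=-v/N,
\end{equation}
with $N=1$ and $N=q+b$ respectively. The condition on $b$ in case 2 says that
$N$ has no root in $[e_2,e_3]$.

\medskip\noindent
{\it Necessity.} We have $u\not\equiv0$, since otherwise $L$ is an integral.
Theorem \ref{crit} gives a solution $\psi$ with $w=-\Lambda u$, so
$w\not\equiv0$ and $w=O(e^{-3|y|})$ by (\ref{decay}). The maps
$y\mapsto\pm y+y_1$ are diffeomorphisms of $S^2$. By Theorem \ref{sol}(d),
after such a map and a scaling of $U$ we have $\psi=\psi_\tau$ with
$0<\tau\le T$. Then (\ref{cond}) gives (\ref{N}) with $N=kq+l\not\equiv0$, and
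scaling $K$ and $U$ makes $N=1$ or $N=q+b$.

If $\tau<T$, then $|N|=|\Lambda|\psi'^2$ is bounded away from zero, by
(\ref{decay}) and Theorem \ref{sol}(a),(c). So $N$ has no root in $[e_2,e_3]$,
and we are in case 1 or 2. If $\tau=T$, then $N=\Lambda\psi'^2$ vanishes at
$y_0$, where $q=-1$. So $N=q+1$, which is case 3.

\medskip\noindent
{\it Sufficiency.} Take a Hamiltonian of the list. The functions $\Lambda$ and
$u$ are analytic on $\R$, and $\Lambda$ has no zeros. This is clear in cases 1
and 2, and in case 3 Theorem \ref{sol}(b) gives
\begin{equation}\label{case3}
\Lambda=\frac{12(1-t^2)}{4-3t^2},\qquad u=-\tfrac12\sqrt{1-t^2}.
\end{equation}
In all cases $N$ has nonzero limits at both ends. By Theorem \ref{sol}(c),
$\Lambda/\sigma^2$ and $u/\sigma$ are analytic in $\sigma^2$ and nonzero at
$\sigma=0$. So the metric and the potential extend analytically to the poles,
where $\sigma e^{\pm i\varphi}$ are coordinates.

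By Theorem \ref{crit} the function (\ref{F}) is conserved. It equals
$L^3-6kLK+A$, and near the poles the third equation of (\ref{S}) gives
$$
A=3\bigl((\psi-2ku)\cos\varphi\,L-\psi'\sin\varphi\,p\bigr)
=\frac{3N^2}{v\psi'}\cdot\frac{U_yL-U_\varphi p}{\Lambda}.
$$
The first factor is smooth at the poles by Theorem \ref{sol}(c). The second is
the momentum of the gradient of $U$ turned through a right angle, which is a
smooth vector field on $S^2$. So $F$ is smooth on $T^*S^2$. It is independent
of $H$ because the leading terms $L^3-6kLK$ and $K$ are independent. By Lemma
\ref{branch} and Proposition \ref{low}, there is no integral of degree one or
two.

These properties pass to every equivalent Hamiltonian (\ref{formH}). Indeed, by
Proposition \ref{low} an equivalence takes $\partial_\varphi$ to a constant
multiple of $\partial_\varphi$. Scaling $K$ and $U$ only multiplies the
homogeneous terms of an integral by nonzero constants.

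\medskip\noindent
{\it The case of Goryachev--Chaplygin.} In case 3 put
$x_1+ix_2=\sqrt{1-t^2}\,e^{i\varphi}$ and $x_3=t$. This is a diffeomorphism
onto the unit sphere, also at the poles, because
$\sqrt{1-t^2}/\sigma=-2u/\sigma$ is analytic in $\sigma^2$ and nonzero there.
By (\ref{case3}) and the equation for $t$, we have $U=-x_1/2$ and
$$
\frac{\Lambda}{12}(d\varphi^2+dy^2)
=\frac{1-t^2}{4-3t^2}\,d\varphi^2+\frac{dt^2}{1-t^2}
=\frac{dx_1^2+dx_2^2+4dx_3^2}{4x_1^2+4x_2^2+x_3^2}.
$$
So the system is equivalent to (\ref{GC}).

\medskip\noindent
{\it Inequivalence.} Suppose that the Hamiltonians of the list with data
$(\tau_1,N_1)$ and $(\tau_2,N_2)$ are equivalent. The equivalence preserves
$\partial_\varphi$ up to a constant factor, which is $\pm1$ because both flows
have period $2\pi$. Being conformal, it has the form
$(\varphi,y)\mapsto(\pm\varphi+\varphi_1,\pm y+y_1)$, and it preserves
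$\Lambda$ and $u$ up to constant factors. Since $w=-\Lambda u$, the solutions
$\psi_{\tau_1}(y)$ and $c\,\psi_{\tau_2}(\pm y+y_1)$ have the same $w$ for some
$c\ne0$.

Let $\delta$ be their difference, so that $\delta''=\delta$. Writing
(\ref{odew}) as $\psi'w'+3\psi w+2w^2=0$ and subtracting, we get
$\delta'w'+3\delta w=0$. Thus $w\delta'^3$ is constant. As $w$ is not
meromorphic (Lemma \ref{branch}), $\delta=0$.

At every zero of $\psi_\tau$, (\ref{cubic}) gives $\psi'^2=1$ and
$\psi''^2=\tau^2$. Comparing $|\psi''/\psi'|$ at $y=0$, we obtain
$\tau_1=\tau_2$. If this value is $T$, both systems are case 3. Otherwise $0$
is the only zero of $\psi$, so $y_1=0$, and (\ref{init}) forces $c=1$ and the
plus sign. Then $N_1$ and $N_2$ are proportional, and hence equal.
\end{proof}

\end{document}
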